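# A short proof of Zhu's theorem on transformations preserving strong $q$-log-convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that a TP$_2$ array generated by a recurrence with increasing coefficients of the form $r(n)+f(k)$ preserves strong $q$-log-convexity. We prove this in a few lines, with no case division and no quoted lemma, by freezing the recurrence at one row. The proof allows any number of terms and arbitrary nondecreasing coefficients. We also simplify the proof of Zhu's companion theorem on Hurwitz stability. Finally, we show that the TP$_2$ hypothesis is superfluous for sequences of numbers but cannot be dropped for sequences of polynomials.

## 1. Introduction

For real polynomials in $q$, write $u\ge v$ if $u-v$ has nonnegative coefficients. A sequence of polynomials $x_0,x_1,\ldots\ge0$ is *strongly $q$-log-convex* if
$$x_{a-1}x_{b+1}\ge x_ax_b\qquad(1\le a\le b).$$
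In words, moving two indices apart while keeping their sum fixed can only increase the product.

A log-convex sequence of nonnegative numbers is a special case. Indeed, $x_k^2\le x_{k-1}x_{k+1}$ forces either $x_k=0$ for all $k\ge1$, or $x_k>0$ for all $k$ with $x_{k+1}/x_k$ nondecreasing.

A nonnegative matrix is *TP$_2$* if all its $2\times2$ minors are nonnegative. Array entries with a negative index are zero.

**Theorem A** (Zhu [10, Theorem 1.2]). *Let $r,s,t,f,g,h$ be nonnegative nondecreasing sequences. Let $[T_{n,k}]_{n,k\ge0}$ be a lower triangular TP$_2$ array with $T_{0,0}=1$ such that, for $n\ge1$ and $k\ge0$,*
$$T_{n,k}=[r(n)+f(k)]T_{n-1,k}+[s(n)+g(k)]T_{n-1,k-1}+[t(n)+h(k)]T_{n-1,k-2}.$$
*If $(x_k)$ is strongly $q$-log-convex, then so is $y_n=\sum_kT_{n,k}x_k$. In particular, the transformation preserves log-convexity.*

The theorem applies to the Stirling, Jacobi–Stirling and central factorial transformations, among others. It settled a conjecture of Lin and Zeng [5].

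### Previous proofs

The only proof of the full theorem that I know is Zhu's. It splits $y_{m-1}y_{n+1}-y_my_n$ into six differences, one for each of $r,f,s,g,t,h$. It then estimates them separately, using five applications of the Binet–Cauchy identity.

The other results closest to Theorem A are as follows.

- For two-term recurrences with coefficients affine in $n$ and $k$, Chen, Wang and Yang [1] treated $x_k=q^k$. Liu and Li [6] treated general $(x_k)$ for these recurrences, independently of Zhu.
- For two-term recurrences and sequences of *numbers*, Gao, Liu and Wang [4] and Liu and Pei [7] recently gave short Cauchy–Schwarz proofs that need no total positivity. No argument that avoids the TP$_2$ hypothesis can prove the polynomial statement, as Proposition 4 below shows.
- Gao, Liu and Wang [4] also prove preservation of strong $q$-log-convexity for recurrences of Eulerian type. That result does not contain Theorem A.

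### What is new

The main contribution is the proof in Section 2. It gives the following more general statement.

**Theorem 1.** *For $0\le d\le D$, let $w_d(n,k)\ge0$ be nondecreasing in $n\ge1$ and in $k\ge0$. Let $[T_{n,k}]_{n,k\ge0}$ be a TP$_2$ array whose row $0$ has finite support and which satisfies*
$$T_{n,k}=\sum_{d=0}^{D}w_d(n,k)\,T_{n-1,k-d}\qquad(n\ge1,\ k\ge0).\tag{1}$$
*If $(x_k)$ is strongly $q$-log-convex, then so is $y_n=\sum_kT_{n,k}x_k$.*

All rows have finite support, so all sums are finite. Theorem A follows by taking $D=2$ and
$$w_0=r(n)+f(k),\qquad w_1=s(n)+g(k),\qquad w_2=t(n)+h(k).$$

The new step is to replace Zhu's exact decomposition by a one-sided comparison. We lower the weights that produce row $n+1$ to those that produce row $m$. A single auxiliary sequence $(z_k)$ then controls both $y_m$ and $y_{n+1}$. The dependence of the weights on $n$ and on $k$ never has to be separated, so their additive form and their number play no role.

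Two ingredients are standard. Transferring the recurrence from the array to the input is familiar from production matrices [8], and it is also the first step in the numerical arguments of [4, 7]. The final pairing of $(i,j)$ with $(j,i)$ is the symmetrization behind Chebyshev's sum inequality and the Binet–Cauchy identity used by Zhu. Here it is needed only once and is done directly.

Section 3 simplifies the proof of the other principal theorem of [10]. Section 4 examines the hypotheses of Theorem A. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Fix $1\le m\le n$ and put
$$z_k=\sum_d w_d(m,k+d)\,x_{k+d}.$$
Substitute (1) into $y_m$ and $y_{n+1}$. Since $w_d(n+1,\cdot)\ge w_d(m,\cdot)$, this gives
$$y_m=\sum_kT_{m-1,k}\,z_k,\qquad y_{n+1}\ge\sum_kT_{n,k}\,z_k.\tag{2}$$

For $i\le j$ we have $w_d(m,j+d)\ge w_d(m,i+d)$. We also have $x_ix_{j+d}\ge x_{i+d}x_j$, because the indices on the left have the same sum and are at least as far apart. Multiplying these inequalities and summing over $d$ gives
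$$x_iz_j\ge x_jz_i\qquad(i\le j).\tag{3}$$

Now use (2) and pair the term $(i,j)$ with the term $(j,i)$:
$$
\begin{aligned}
y_{m-1}y_{n+1}-y_my_n
&\ge\sum_{i,j}T_{m-1,i}T_{n,j}\,(x_iz_j-x_jz_i)\\
&=\sum_{i<j}\bigl(T_{m-1,i}T_{n,j}-T_{m-1,j}T_{n,i}\bigr)(x_iz_j-x_jz_i).
\end{aligned}
$$
In each term of the last sum, the first factor is nonnegative by TP$_2$ and the second by (3). $\qquad\blacksquare$

The proof uses no division. It therefore holds word for word when the weights, the entries of $T$ and the $x_k$ are polynomials in several variables, with all inequalities read coefficientwise.

## 3. The stability theorem

Let $H=\{q\in\mathbb C:\operatorname{Re}q\ge0,\ q\ne0\}$. A polynomial is *generalized stable* if it has no zero in $H$ or is identically zero. The second alternative, explicit in [3], is needed for examples such as $P_n=(1+q)^n$ in the next theorem.

**Theorem 2** (Zhu [10, Theorem 1.6]). *Let $P_0,P_1,\ldots$ be real-rooted polynomials with nonnegative coefficients. Suppose that, for $n\ge1$, we have $\deg P_n=\deg P_{n-1}+1$, the zeros of $P_{n-1}$ weakly interlace those of $P_n$, and*
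$$P_n=[a_1n+a_2+(b_1n+b_2)q+(c_1n+c_2)q^2]P_{n-1}+q(a_3+b_3q+c_3q^2)P_{n-1}',$$
*where $a_1,b_1,c_1,a_1+a_3,b_1+b_3,c_1+c_3\ge0$. Put $\Delta_n=P_{n+1}P_{n-1}-P_n^2$ for $n\ge1$.*

1. *$\Delta_n$ has nonnegative coefficients.*
2. *If also $c_1=c_3=0$, $a_1+2a_3\ge0$ and $b_1\ge b_3$, then $\Delta_n$ is generalized stable.*

We keep Zhu's reduction by partial fractions. For part 2, both Zhu and Gao and Liu [3] then write $q=x+\mathrm{i}y$ and expand a real part as a quartic in $x$ and $y$. Strictness is checked in [3] separately for $x>0$ and $x=0$. Identity (5) below replaces the expansion and both checks.

*Proof.* Write the zeros of $P_n$ as $-\rho_i$ and those of $P_{n-1}$ as $-\sigma_i$. After cancelling common factors in $R=P_{n-1}/P_n$, the remaining ones satisfy
$$0\le\rho_1<\sigma_1<\rho_2<\cdots<\sigma_{p-1}<\rho_p.$$
The residue $s_i$ of $R$ at $-\rho_i$ is a positive multiple of $\prod_j(\sigma_j-\rho_i)/\prod_{j\ne i}(\rho_j-\rho_i)$. Each product has $i-1$ negative factors. Hence $R=\sum_is_i/(q+\rho_i)$ with all $s_i>0$.

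Put $A=a_1+b_1q+c_1q^2$ and $B=a_3+b_3q+c_3q^2$. Applying the recurrence to $P_{n+1}$ and to one factor of $P_n^2$ gives
$$\Delta_n=P_n^2\,(AR-qBR')=P_n^2\sum_is_iF_{\rho_i},\qquad F_\rho=\frac{\rho A+q(A+B)}{(q+\rho)^2}.\tag{4}$$
The polynomials $A$, $A+B$ and $P_n/(q+\rho_i)$ have nonnegative coefficients. This proves part 1.

In part 2, the numerator of $2F_\rho$ equals
$$a_1(q+2\rho)+\bigl(a_1+2a_3+(b_1-b_3)\rho\bigr)q+(b_1+b_3)\,q(2q+\rho).$$
Dividing by $(q+\rho)^2$ gives
$$2F_\rho=\frac{a_1}{q+\dfrac{\rho^2}{q+2\rho}}
+\frac{a_1+2a_3+(b_1-b_3)\rho}{q+2\rho+\dfrac{\rho^2}{q}}
+\frac{b_1+b_3}{\dfrac\rho q+\dfrac1{2+\rho/q}}.\tag{5}$$

Let $\rho>0$ and $q\in H$. Taking a reciprocal preserves the sign of the real part, so all three denominators have positive real part. The three numerators are nonnegative. They all vanish only if $A=B=0$, and then $\Delta_n=0$. Otherwise $\operatorname{Re}F_\rho>0$ on $H$.

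For $\rho=0$, the function $F_0=(a_1+a_3)/q+b_1+b_3$ has nonnegative real part on $H$. It is either identically zero or has no zero in $H$. Thus the sum in (4) either has positive real part on $H$ or equals $s_1F_0$. Since $P_n$ has no zero in $H$, part 2 follows. $\qquad\blacksquare$

## 4. The hypotheses of Theorem A

### For numbers, TP$_2$ is superfluous

For $D=1$ and $T_{0,k}=\delta_{0,k}$, the next statement follows from the criteria of [4] and [7], and the use of Cauchy–Schwarz is theirs. Inequality (3) extends it to every $D$.

**Proposition 3.** *Assume the hypotheses of Theorem 1 on $w$ and $T$, but with "TP$_2$" weakened to "nonnegative". Then $T$ preserves log-convexity of sequences of nonnegative numbers.*

*Proof.* Take $n=m$ in Section 2. The proofs of (2) and (3) did not use TP$_2$. Put $v_k=\sum_dw_d(m,k+d)z_{k+d}$.

By (3) we have $x_kz_{k+d}\ge x_{k+d}z_k$, and so $x_kv_k\ge z_k^2$. By (1) and (2),
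$$\sum_kT_{m-1,k}v_k=\sum_kT_{m,k}z_k\le y_{m+1}.$$
The Cauchy–Schwarz inequality now gives
$$y_m^2\le\Bigl(\sum_kT_{m-1,k}\sqrt{x_kv_k}\Bigr)^2\le y_{m-1}y_{m+1}.\qquad\blacksquare$$

### For polynomials, TP$_2$ cannot be dropped

**Proposition 4.** *Theorem A is false without the TP$_2$ hypothesis, even when $t=h=0$.*

*Proof.* Put $N=1+q^4$, $\mu_k=10^{k^2}$ and
$$x_k=\mu_kN+u_k,\qquad u_2=q+3q^2,\qquad u_k=2q+2q^2\quad(k\ne2).$$
The coefficient of $q^3$ in a product is
$$[q^3]\,x_ax_b=[q^3]\,u_au_b=8-2\delta_{a,2}\delta_{b,2}.\tag{6}$$

For $0\le i<j$, the difference $x_ix_{j+1}-x_{i+1}x_j$ equals
$$(\mu_i\mu_{j+1}-\mu_{i+1}\mu_j)N^2+(\mu_{j+1}u_i+\mu_iu_{j+1}-\mu_{i+1}u_j-\mu_ju_{i+1})N+(u_iu_{j+1}-u_{i+1}u_j).$$
The first summand is at least $9q^4$. Since $q+q^2\le u_k\le3(q+q^2)$, the second is at least $(\mu_{j+1}-6\mu_j)(q+q^2)N\ge9q^2$. The third is at least $-9q^2-9q^4$, because its coefficient of $q^3$ is nonnegative by (6). Hence $(x_k)$ is strongly $q$-log-convex.

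Take $r=1$ and $f=t=h=0$. Let $g(0)=g(1)=0$ and $g(k)=4$ for $k\ge2$. Let $s(n)=1$ for $n\le2$ and $s(n)=S$ for $n\ge3$. As $S\to\infty$, rows $2,3,4$ of $T$ are
$$(1,2,5),\qquad S\,(0,1,2,5)+O(1),\qquad S^2(0,0,1,2,5)+O(S).$$
By (6),
$$[q^3](y_2y_4-y_3^2)=\bigl(8(8\cdot8-8^2)-2(5\cdot1-2^2)\bigr)S^2+O(S)=-2S^2+O(S).$$
This is negative for large $S$. $\qquad\blacksquare$

### Two conventions

Our statement of Theorem A makes explicit two conventions that Zhu's proof uses. Both are necessary.

*The $x_k$ have nonnegative coefficients.* Otherwise take $x_k=1-q$ for all $k$, and let $T$ be the Stirling triangle of the second kind, which is totally positive (see, for example, [9]). Then $y_0y_2-y_1^2=(1-q)^2$ has a negative coefficient.

*The recurrence holds for every $k\ge0$.* It is not enough to impose it for $k\le n$ and discard the entries with $k>n$. Doing so with $T_{n,k}=T_{n-1,k}+T_{n-1,k-2}$ gives an array whose nonzero entries are
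$$T_{n,2j}=\binom nj-\binom n{j-1}\qquad(0\le2j\le n).$$
This array is TP$_2$. Indeed, the row supports are growing initial segments of the even integers, and
$$\frac{T_{n+1,2j}}{T_{n,2j}}=\frac{n+1}{n+2-j}\Bigl(1+\frac1{n+1-2j}\Bigr)$$
increases with $j$ for $2j\le n$. Yet the array sends $1,1,1,\ldots$ to $1,1,2,3,\ldots$, which is not log-convex.
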